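\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\stm}{\setminus}
\newcommand{\seq}{\subseteq}

\title{A short proof of the connectivity formula for addition Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grynkiewicz, Lev and Serra determined the vertex connectivity of every addition Cayley graph on a finite abelian group, using the theorems of Kneser and Kemperman. We give a short, self-contained proof of their result, including its refined form. The proof uses neither of these theorems and no induction on the group. Its main step shows directly that an atom of the graph is a union of at most two cosets.
\end{abstract}

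\maketitle

\section{Introduction}

Let $S$ be a proper subset of a finite abelian group $G$. The \emph{addition Cayley graph} $\Gamma$ has vertex set $G$, with $x$ adjacent to $y$ when $x+y\in S$. Its connectivity $\kappa$ is the least number of vertices whose removal leaves a disconnected graph or a single vertex. Put
\[
D=\{2g: g\in G\},\qquad f(H)=|S+H|-|H|\quad\text{for subgroups } H\le G .
\]
We use three families of subgroups, introduced in \cite{GLS}. The family $\cH$ consists of all $H\le G$ such that $S+H$ meets $D$ and $S+H\ne G$. The family $\cL$ consists of all $L\le G$ such that
\begin{equation}\label{e:L}
S+L=(G\stm G_0)\cup(g_0+L)
\end{equation}
for some subgroup $G_0\ge L$, with $|G_0/L|$ even and larger than $2$, and some $g_0\in G_0$. The subfamily $\cL^*\seq\cL$ consists of those $L$ for which $G_0$ and $g_0$ can be chosen so that
\begin{itemize}
\item[(L1)] $G_0/L$ is a cyclic $2$-group of order at least $4$, generated by $g_0+L$;
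\item[(L2)] $G/G_0$ is an elementary abelian $2$-group, that is, $D\le G_0$;
\item[(L3)] $G/L$ and $G_0/L$ have the same exponent;
\item[(L4)] \eqref{e:L} holds, and $S\cap(g_0+L)$ lies in no coset of a proper subgroup of $L$.
\end{itemize}
Let $\eta$ and $\lambda$ be the minima of $f$ on $\cH$ and on $\cL$, with $\min\varnothing=\infty$.

\subsection*{Known results}
Grynkiewicz, Lev and Serra \cite[Theorems 1 and 2]{GLS} proved the following formula and its refinement.

\begin{theorem}\label{t:1}
$\kappa=\min\{\eta,\lambda,|S|\}$.
\end{theorem}

\begin{theorem}\label{t:2}
There is at most one $L\in\cL^*$ with $f(L)<|S|$.
\begin{itemize}
\item[(i)] If there is such an $L$, then $\kappa=\lambda=f(L)$ and $\eta\ge|S|$.
\item[(ii)] If there is none, then $\kappa=\min\{\eta,|S|\}$.
\end{itemize}
\end{theorem}

Their proof is the only one we know of. It uses Kneser's theorem \cite{Kn}, Lev's dual form \cite{Lev} of Kemperman's structure theorem \cite{Ke}, and a result of Grynkiewicz \cite{Gr} on periodic sets. It proceeds by induction on $|G|$, with a case analysis that includes Kemperman's four types of elementary pairs. Other proofs of Kemperman's theorem are available, for example \cite{BDM,H2}, but substituting one of them leaves that induction and case analysis in place.

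\subsection*{What is new}
We prove Theorems \ref{t:1} and \ref{t:2} from first principles, using no addition theorem and no induction on the group. The new ingredient is a description of the \emph{atoms} of $\Gamma$, the smallest sets that can be cut off by a minimum vertex cut.

\begin{theorem}\label{t:atom}
Suppose that $\kappa<|S|$. Let $A$ be an atom of $\Gamma$ and let $K=\{g:A+g=A\}$. Then $A=\{a,b\}+K$ for some $a,b$, possibly equal, with $a+b\in S$.
\end{theorem}

In \cite{GLS} it is a consequence of the formula that \emph{some} minimum cut separates off a union of at most two cosets. We prove this for \emph{every} atom, in under a page, and then read the formula off. The key observation is that a translate of an atom by an element of $D$ either misses the other side of the cut or lies wholly inside it.

We use two classical devices, and verify both in a few lines. One is Dyson's transform \cite{Dy}. The other is the disjointness of atoms, due to Watkins \cite{W} and Mader \cite{M}, which Hamidoune \cite{H1} applied to ordinary Cayley digraphs. An appendix, not needed for the main proof, recovers the remaining theorem of \cite{GLS}.

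\section{Separations}\label{s:sep}

The \emph{weight} of a pair $(X,Y)$ of subsets of $G$ is $|X|+|Y|$. The pair is \emph{free} if $X+Y$ misses $S$. A \emph{separation} is a free pair of disjoint nonempty sets. Deleting the vertices outside a separation disconnects $\Gamma$, so every separation has weight at most
\[
w:=|G|-\kappa .
\]

\subsection*{The upper bound}
As observed in \cite{GLS},
\begin{equation}\label{e:upper}
\kappa\le\min\{\eta,\lambda,|S|\}.
\end{equation}
Indeed, every vertex has at most $|S|$ neighbours. If $H\in\cH$ and $2g\in S+H$, then $g+H$ and $G\stm(S+H-g)$ form a separation of weight $|G|-f(H)$. For $L\in\cL$ we have $f(L)=|G|-|G_0|$, and we apply the following remark with $R=L$.
\begin{itemize}
\item[$(*)$] If $R\le G_0\le G$, $|G_0/R|>2$, $g_0\in G_0$ and $S\cap G_0\seq g_0+R$, then $X=\{0,g_0\}+R$ and $G_0\stm X$ form a separation of weight $|G_0|$.
\end{itemize}
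The remark holds because the neighbours of $X$ in $G_0$ lie in $g_0+R-X=X$.

\subsection*{Dyson's transform}
For $t\in G$ put
\[
T_t(X,Y)=\bigl(X\cap(Y-t),\ Y\cup(X+t)\bigr).
\]
Thus each $x\in X$ with $x+t\notin Y$ is deleted from the first set, and $x+t$ is added to the second. So $T_t$ preserves weight. It also preserves freeness: if $x'\in X\cap(Y-t)$ and $x\in X$, then $x'+(x+t)=x+(x'+t)\in X+Y$.

\section{Atoms}\label{s:atoms}

Assume that $\kappa<|S|$. Then $\kappa\le|G|-2$, so separations of weight $w$ exist. Among them, call $(A,B)$ \emph{extremal} if $|A|$ is as small as possible. The atoms are the first sets of the extremal separations.

Fix an extremal separation $(A,B)$ and let $K=\{g:A+g=A\}$. Since $(B,A)$ is also a separation, $2|A|\le w$.

\begin{lemma}\label{l:all}
For every $t\in D$, the set $A+t$ is contained in $B$ or disjoint from $B$.
\end{lemma}

\begin{proof}
Start with $(X,Y)=(A,B)$. As long as there is a $t\in D$ such that $X+t$ meets $Y$ without being contained in it, apply $T_t$. Each step makes $X$ smaller and keeps it nonempty. So the process stops, at a free pair $(X,Y)$ of weight $w$.

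These steps move points only within cosets of $D$. Hence every coset $Q$ of $D$ satisfies
\[
|X\cap Q|+|Y\cap Q|=|A\cap Q|+|B\cap Q|\le|Q| .
\]
Taking a coset that meets $X$, we see that $X+D\not\seq Y$. Choose $g$ with $X+2g\not\seq Y$. Since the process has stopped, $X+2g$ misses $Y$. So $(X+g,Y-g)$ is a separation of weight $w$, and $|X|\ge|A|$. Therefore no step was taken, which is the assertion.
\end{proof}

\begin{lemma}\label{l:double}
If $g\in(A-A)\stm K$, then $A+2g\seq B$.
\end{lemma}

\begin{proof}
Otherwise $A+2g$ misses $B$ by Lemma \ref{l:all}, so $(A',B')=(A+g,B-g)$ is a separation of weight $w$. Each of
\[
(A\cap A',\,B\cup B')\qquad\text{and}\qquad(A\cup A',\,B\cap B')
\]
is a free pair of disjoint sets, and their weights add up to $2w$. Since $\varnothing\ne A\cap A'\subsetneq A$, the first has weight less than $w$. So the second has weight greater than $w$ and is not a separation. This means that $B\cap B'=\varnothing$. But then its weight is at most $2|A|\le w$, a contradiction.
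\end{proof}

\begin{proof}[Proof of Theorem \ref{t:atom}]
Take $a\in A$. The set $S-a$ misses $B$ and has more than $\kappa=|G\stm(A\cup B)|$ elements, so it contains some $b\in A$. Put $s=a+b\in S$ and $E=\{a,b\}+K\seq A$.

For $c\in A\stm E$ let $t_c=s-2c$. Then
\begin{align*}
a+t_c&=b+2(a-c), & a-t_c&=b+2(c-b),\\
b+t_c&=a+2(b-c), & b-t_c&=a+2(c-a).
\end{align*}
The four differences in parentheses lie in $(A-A)\stm K$. So Lemma \ref{l:double} gives
\[
E+t_c\seq B\qquad\text{and}\qquad E-t_c\seq B .
\]
Starting from $(A,B)$, apply the transforms $T_{t_c}$, $c\in A\stm E$, one after another. The first set only shrinks and the second only grows.
\begin{itemize}
\item No point of $E$ leaves the first set, because $E+t_c\seq B$.
\item No point of $E$ enters the second set, because $E-t_c$ misses $A$.
\item After $T_{t_c}$, the point $c$ is not in the first set. Otherwise $c+t_c=s-c$ would be in the second, contrary to freeness.
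\end{itemize}
We end with a separation of weight $w$ whose first set is $E$. By minimality, $A=E$.
\end{proof}

\section{The formula}

Theorem \ref{t:1} and Theorem \ref{t:2}(ii) follow at once from \eqref{e:upper}, the inclusion $\cL^*\seq\cL$, and the next proposition. We keep the notation of Section \ref{s:atoms}.

\begin{proposition}\label{p:main}
If $\kappa<\min\{\eta,|S|\}$, then $K\in\cL^*$ and $f(K)\le\kappa$.
\end{proposition}

\begin{proof}
Write $A=\{a,b\}+K$ with $s=a+b\in S$, and put $d=a-b$. Note that $s+d=2a\in D$. Since $S-A$ misses $B$, its translate
\[
U:=S-A+a=(S+K)\cup(S+K+d)
\]
satisfies $|U|\le|A|+\kappa<|G|$. If $d\in K$, this gives $K\in\cH$ and $f(K)\le\kappa$, contrary to $\kappa<\eta$. So $d\notin K$ and $|A|=2|K|$.

\smallskip
\emph{The shape of $S+K$.}
By Lemma \ref{l:double}, both $b+2d$ and $a-2d$ lie in $B$. In particular $2d\notin K$. The cosets
\[
s+d+K=(b+K)+(b+2d),\qquad s-d+K=(a+K)+(a-2d)
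\]
lie in $A+B$, so they miss $S$, and hence $S+K$.

Let $P=(S+K)\stm(s+K)$. The set $U$ is a union of $K$-cosets containing the disjoint sets $P$, $s+K$ and $s+d+K$. As $\kappa<|S|\le|P|+|K|$, we have $|U|\le2|K|+\kappa<|P|+3|K|$. Therefore
\[
U=P\cup(s+K)\cup(s+d+K)\qquad\text{and}\qquad |P|\le\kappa .
\]
Since $P$ misses $s-d+K$ and $s+K$, the subset $P+d$ of $U$ misses $s+K$ and $s+d+K$. Hence $P+d=P$. So $P$ is a union of cosets of $G_0:=K+\langle d\rangle$, and it misses $s+G_0$. Consequently
\begin{equation}\label{e:F}
S+F=P\cup(s+F),\qquad f(F)=|P|\le\kappa,\qquad F\notin\cH
\qquad\text{whenever } K\le F\le G_0 ,
\end{equation}
the last because $\kappa<\eta$.

\smallskip
\emph{The conditions (L1)--(L4), with $L=K$ and $g_0=s$.}
Take $F=G_0$ in \eqref{e:F}. Since $S+G_0$ contains $s+d\in D$, we must have $S+G_0=G$. Thus $P=G\stm(s+G_0)$.

Now let $F$ be any maximal subgroup of $G_0$ containing $K$. Then $S+F\neq G$, so $D$ misses $S+F=P\cup(s+F)$. Thus $0\in D\seq s+G_0$, which gives $s\in G_0$, \eqref{e:L} and (L2). Also $s\notin D+F$, so $D+F=F$ by maximality. Hence $F$ has index $2$ in $G_0$ and does not contain $s$.

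As this holds for every such $F$, the cyclic group $G_0/K$ is a $2$-group generated by $s+K$. Its order $n$ is at least $4$, since $2d\notin K$. This is (L1). Since $D\le F$ and $|F/K|=n/2$, we have $ng\in K$ for all $g\in G$. This is (L3).

Finally, suppose that $S\cap G_0=S\cap(s+K)$ lies in $s+R$ with $R\le K$. By $(*)$, the set $\{0,s\}+R$ is the first set of a separation of weight $|G_0|=|G|-|P|\ge w$. So $2|R|\ge|A|=2|K|$, and $R=K$. This is (L4).
\end{proof}

\section{The exceptional subgroup}

It remains to prove the uniqueness statement and part (i) of Theorem \ref{t:2}. Let $L\in\cL^*$ satisfy $f(L)<|S|$, and take $G_0,g_0$ as in (L1)--(L4). Put $S_0=S\cap G_0\seq g_0+L$. By (L4), $L=\langle S_0-S_0\rangle$.

\begin{lemma}\label{l:exc}
If $H\le G$, $S+H\ne G$ and $f(H)<|S|$, then $H\le L$ or $L\le H<G_0$.
\end{lemma}

\begin{proof}
Let $e=|G\stm(G_0\cup S)|$. The inequality $|G\stm G_0|=f(L)<|S|$ says that $e<|S_0|$. Since $|S_0|\le|L|\le|G_0|/4$, we get
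\[
|G\stm S|=|G_0|-|S_0|+e>4e .
\]
The set $Y=G\stm(S+H)$ is a nonempty union of $H$-cosets, and $f(H)<|S|$ gives $|G\stm S|<|Y|+|H|\le2|Y|$. So $|Y|>2e\ge2|Y\stm G_0|$: more than half of $Y$ lies in $G_0$. Hence more than half of some $H$-coset lies in $G_0$, which forces $H\le G_0$. Also $H\ne G_0$, because $S+G_0=G$.

Suppose that $H\not\le L$. An $H$-coset that meets $S_0$ meets $S$ only inside $g_0+L$, so at least half of its elements are outside $S$. Since $|(S+H)\stm S|<|H|$, there is only one such coset. Thus $L=\langle S_0-S_0\rangle\le H$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:2}]
Suppose that $L'\ne L$ is another member of $\cL^*$ with $f(L')<|S|$, with data $G_0',g_0'$. By Lemma \ref{l:exc} and symmetry we may assume that $L<L'$, and then the lemma gives $L'<G_0$. Hence
\[
G_0\stm(g_0+L')=G\stm(S+L')=G_0'\stm(g_0'+L').
\]
So the subgroups $G_0$ and $G_0'$ have equal order and share more than half of their elements. They therefore coincide, and $L'=\langle S_0-S_0\rangle=L$, a contradiction. This proves uniqueness.

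Let $n=|G_0/L|$, and let $M/L$ be the unique maximal subgroup of $G_0/L$. It consists of the elements killed by $n/2$, so $D\le M$ by (L2) and (L3). Also $M$ misses $S$, since $g_0\notin M$. Every $H$ as in Lemma \ref{l:exc} lies in $M$, so $S+H$ misses $D$ and $H\notin\cH$. This shows that $\eta\ge|S|$.

Thus $\kappa\le\lambda\le f(L)<|S|\le\eta$. Proposition \ref{p:main} gives $K\in\cL^*$ with $f(K)\le\kappa$. By uniqueness $K=L$, and so $\kappa=\lambda=f(L)$.
\end{proof}

\appendix
\section{The minimum over all subgroups}

For completeness we deduce \cite[Theorem 3]{GLS}. The row-and-column count below is a shortened form of the one in \cite[Lemma 2]{GLS}, whose idea goes back to Kneser \cite{Kn}.

\begin{theorem}
If $\kappa<|S|$, then $\kappa=\min\{f(F): F\le G,\ S+F\ne G\}$.
\end{theorem}

\begin{proof}
First note that
\begin{equation}\label{e:div}
F\le J\ \text{ and }\ f(J)<|S|\quad\Longrightarrow\quad f(J)\le f(F),
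\end{equation}
because $f(J)<|S+F|$ and both sides are multiples of $|F|$.

By Theorem \ref{t:2}, $\kappa=f(H)$ for some $H\in\cH\cup\cL^*$, and $S+H\neq G$. Suppose that $S+F\ne G$ and $f(F)<\kappa$. If $H\in\cL^*$, Lemma \ref{l:exc} gives $F\le H$ or $H\le F<G_0$. Then $f(F)\ge f(H)$, by \eqref{e:div} or \eqref{e:L} respectively, a contradiction. So $H\in\cH$.

Put $J=H+F$, $i=|H\cap F|$, $m=|H|/i$, $n=|F|/i$ and $V=(S+H)\cap(S+F)$. The numbers $f(F)<f(H)<|V|$ are multiples of $i$, so
\[
|(S+H)\stm V|\le(m-1)i,\qquad |(S+F)\stm V|\le(n-2)i .
\]
A coset of $J$ is a grid of $n$ rows ($H$-cosets) and $m$ columns ($F$-cosets), with $i$ elements in each cell. If $S$ meets $r\ge1$ of its rows and $c\ge1$ of its columns, then
\[
r(m-c)\le m-1,\qquad c(n-r)\le n-2 .
\]
We cannot have both $r<n$ and $c<m$, as the product of the left sides would then be at least $(m-1)(n-1)$. So $r<n$ forces $c=m$ and $m<n$, while $c<m$ forces $r=n$ and $n<m$. Hence $S+J=S+H$ if $m\ge n$, and $S+J=S+F$ if $m<n$. In either case $J\in\cH$ and $f(J)<|S|$. Now \eqref{e:upper} and \eqref{e:div} give $\kappa\le f(J)\le f(F)$, a contradiction.
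\end{proof}

\end{document}
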